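\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bpsi}{\overline{\boldsymbol{\psi}}}
\newcommand{\oS}{\overline{\Sigma}}
\newcommand{\om}{\overline{m}}
\newcommand{\head}[1]{\vskip.1in\noindent{\bf #1}}
\newcommand{\done}{\hfill$\Box$\vskip.1in}

\begin{document}

\begin{center}
{\Large\bf A short proof of the consistency of restricted maximum likelihood estimators of functional principal components}

\vskip.1in {\bf Running Title:} A short proof of REML consistency

\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the restricted maximum likelihood (REML) estimator of the leading eigenvalues and eigenfunctions of a covariance kernel, based on sparse and noisy measurements of $n$ Gaussian curves. Paul and Peng (2009) proved that, with $M$ spline basis functions, the likelihood has a local maximizer which converges at the rate $\sqrt{M\log n/n}$. We give a short proof of their theorem, over the same range of $M$ and with the same probability bound. The kernel is written as an inner product of vector-valued functions, and Markov's inequality is applied to the square root of the likelihood ratio. The proof uses no manifold geometry, no expansion of the likelihood and no concentration inequality. It also covers a polynomially growing number of measurements per curve. One further step shows that a global maximizer exists with high probability, and that all global maximizers converge at the same rate.
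\end{abstract}

\section{Introduction}

In many longitudinal studies, each subject contributes a few noisy measurements of a random curve, taken at irregular times. Individual curves cannot be reconstructed from so little data, and the principal components have to be estimated by pooling the subjects. One approach is to smooth the empirical covariances and diagonalize the result, as in Yao, M\"uller and Wang (2005) and Hall, M\"uller and Wang (2006). Yan and Yao (2026) develop a minimax theory for a series estimator of this kind. A second approach, taken by James, Hastie and Sugar (2000), is to fit by Gaussian likelihood a kernel of rank $r$ whose eigenfunctions lie in the span of $M$ basis functions. Peng and Paul (2009) maximize this likelihood over the \textit{Stiefel manifold} of orthonormal coefficient matrices, which gives the \textit{restricted maximum likelihood (REML)} estimator. Mbaka, Cao and Carey (2026) propose an unconstrained parametrization for computing it.

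The main theorem of Paul and Peng (2009) states that, when the number of measurements per curve is bounded, the REML estimator converges at the rate $\sqrt{M\log n/n}$ with probability $1-O(n^{-\eta})$, for any $\eta>0$. For a suitable $M$, the rate for the eigenfunctions is minimax up to a logarithmic factor. Their proof describes a neighborhood of the target through the exponential map of the manifold. It splits the log-likelihood into a Kullback--Leibler term, a fluctuation and a bias, and controls these by Bernstein's inequality, a deviation bound for weighted $\chi^2$ sums, and bounds on the random design matrices. The closest later work is that of He, Huang and He (2024). They allow roughness penalties, other loss functions and non-Gaussian data, and they remove the logarithm from the rate. Their argument develops the local geometry of the manifold, together with bounds for an empirical process indexed by it. They also prove consistency of the global estimator when the parameter is restricted to a compact set.

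Our proof starts from a different quantity, the expected square root of the likelihood ratio. This is a product of Hellinger affinities, one for each curve. A one-dimensional calculation, involving only two measurements of the curve, bounds each factor in terms of the $L^2$ distance between the kernels. Since we average over the design and the responses together, neither needs a concentration argument. Since the bound holds for all bounded kernels in the model, no local coordinates are needed.

The ingredients are classical. The use of affinities and root likelihood ratios to obtain rates goes back to Le Cam (1973) and Ibragimov and Has'minskii (1981). It is combined with a union bound in Barron and Cover (1991). Wong and Shen (1995) and Birg\'e and Massart (1998) treat general sieves, and our $\chi^2$ bound for the model bias follows the former. The factorization of the kernel is that of factor analysis, known in optimization through Burer and Monteiro (2003). From Paul and Peng (2009) we keep three ideas: a net of polynomially small mesh, the use of off-diagonal entries to recover the $L^2$ norm, and the comparison of the supremum and $L^2$ norms of a spline. No result from any of these works is assumed.

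The paper makes three contributions. The first, and the main one, is the short proof (Theorem 1). Secondly, the same proof allows the number of measurements per curve to grow, and it improves the bound of Paul and Peng (2009) in that regime (Corollary 1). Thirdly, the REML estimator is defined by a global optimization, whereas the original proof produces a local optimum. We show that the conclusion holds for every global optimum, with no compactness restriction (Theorem 2). We are not aware of an earlier proof of this last fact.

Section \ref{sec:functional} describes the model and states the results. Theorems 1 and 2 are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}, and Section \ref{sec:discussion} comments on the scope of the method. The appendices contain the proofs of the elementary lemmas.

\section{Functional data}\label{sec:functional}

We largely retain the notation of Paul and Peng (2009), and refer to their results by the numbering of the arXiv version. The Euclidean norm is $|\cdot|$, the operator norm is $\|\cdot\|$, and $\|f\|_\infty=\sup|f|$. For a matrix, $\|\cdot\|_F$ is the Frobenius norm. For a kernel it is the Hilbert--Schmidt norm, that is, the norm of $L^2([0,1]^2)$.

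\subsection{Model}

The data are the vectors $Y_i=(Y_{ij})_{j=1}^{m_i}$, $i=1,\ldots,n$, and the design points $\mathbf{T}=(T_{ij})$, where
\[
Y_{ij}=X_i(T_{ij})+\sigma\zeta_{ij}.
\]
The $\zeta_{ij}$ are i.i.d.\ $N(0,1)$, and $\sigma>0$ is fixed and known. The $X_i$ are i.i.d.\ centered Gaussian processes on $[0,1]$. Their covariance kernel $\oS_0$ has eigenvalues $\overline\lambda_1\ge\overline\lambda_2\ge\cdots\ge0$ and orthonormal eigenfunctions $\overline\psi_1,\overline\psi_2,\ldots$. The curves, the errors and the design are independent. Thus, given $\mathbf{T}$, the $Y_i$ are independent $N(0,\oS_i)$ vectors, with $\oS_i=(\oS_0(T_{ij},T_{ij'}))_{j,j'}+\sigma^2I_{m_i}$.

Fix $r\ge1$, and let $\bphi=(\phi_1,\ldots,\phi_M)^T$ consist of $M\ge r$ orthonormal functions on $[0,1]$. The parameter space $\Omega$ is the set of pairs $(B,\Lambda)$, where $B$ is an $M\times r$ matrix with $B^TB=I_r$, and $\Lambda=\mathrm{diag}(\lambda_1,\ldots,\lambda_r)$ has positive diagonal. Such a pair represents the kernel $\bphi(s)^TB\Lambda B^T\bphi(t)$. With $\Phi_i=[\bphi(T_{i1}):\cdots:\bphi(T_{im_i})]$, the REML criterion to be minimized is
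\begin{equation}\label{eq:loss}
L_n(B,\Lambda)=\frac1{2n}\sum_{i=1}^n\left(Y_i^T\Sigma_i^{-1}Y_i+\log\det\Sigma_i\right),
\qquad \Sigma_i=\Phi_i^TB\Lambda B^T\Phi_i+\sigma^2I_{m_i}.
\end{equation}
The true kernel need not belong to the model. It is approximated by a nonrandom \textit{optimal parameter} $(B_*,\Lambda_*)\in\Omega$, with $\lambda_{*1}>\cdots>\lambda_{*r}$, whose kernel and covariance matrices are denoted by $\Sigma_{*0}$ and $\Sigma_{*i}$. All we require of this parameter is condition {\bf C} below.

\subsection{Consistency}

Put $\epsilon_n=\sqrt{M\log n/n}$. The kernel $\oS_0$ may vary with $n$, provided that the constants in the following conditions do not.
\begin{itemize}
\item[{\bf A1}] $\overline\lambda_1\le c_1$, and $\overline\lambda_k-\overline\lambda_{k+1}\ge1/c_2>0$ for $1\le k\le r$.
\item[{\bf A2}] For $1\le k\le r$, $\overline\psi_k\in C^4[0,1]$ and $\|\overline\psi_k^{(4)}\|_\infty\le C_0$.
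\item[{\bf B1}] $2\le m_i\le\om$ for all $i$, where $\om=O(n^\kappa)$ for some $\kappa\ge0$.
\item[{\bf B2}] The $T_{ij}$ are i.i.d.\ with a density $g\ge c_g>0$ on $[0,1]$.
\item[{\bf C}] $\max_i\|\oS_i-\Sigma_{*i}\|_F\le c_3\epsilon_n$ almost surely.
\item[{\bf S}] $\bphi$ is continuous, and $\|\bphi\|_\infty^2\le c_\phi M$.
\end{itemize}
All of these hold under the hypotheses of Paul and Peng (2009). Conditions {\bf A1} and {\bf A2} are theirs, and {\bf B1} and {\bf B2} are weaker than theirs. Their condition {\bf C} is the nonrandom bound $\om\max_im_i^{-1}\|\oS_i-\Sigma_{*i}\|_F=O(\epsilon_n)$, which implies ours. Their basis, the orthonormalized cubic $B$-splines with equally spaced knots, satisfies {\bf S} (Appendix A).

\head{Theorem 1 (local minimizer):} \textit{Assume {\bf A1}--{\bf A2}, {\bf B1}--{\bf B2}, {\bf C} and {\bf S}, and let
\begin{equation}\label{eq:M}
M=o\bigl(\sqrt{n/\log n}\bigr).
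\end{equation}
For every $\eta>0$ there is a constant $c_\eta$ such that, with probability at least $1-O(n^{-\eta})$, $L_n$ has a local minimizer $(\widehat B,\widehat\Lambda)\in\Omega$ for which
\begin{equation}\label{eq:rate}
\|\widehat B-B_*\|_F\le c_\eta\epsilon_n,\qquad
\|\widehat\Lambda-\Lambda_*\|_F\le c_\eta\epsilon_n,\qquad
\|\widehat\Sigma_0-\oS_0\|_F\le c_\eta\epsilon_n .
\end{equation}
Here $\widehat\Sigma_0(s,t)=\bphi(s)^T\widehat B\widehat\Lambda\widehat B^T\bphi(t)$.}

\vskip.1in\noindent
This contains Theorem 1 of Paul and Peng (2009). Their bound is $\alpha_n=c_{0,\eta}\sigma\om\epsilon_n$, which is at least $c_\eta\epsilon_n$ if $c_{0,\eta}=c_\eta/\sigma$. They assume in addition that $\om$ is bounded and that $M^{-1}(n/\log n)^{1/9}=O(1)$. Their statement speaks of a minimizer, and the one constructed in their Section 4.2 is local. The next result shows that the statement is also true if the word is read in the global sense.

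\head{Theorem 2 (global minimizers):} \textit{In the setting of Theorem 1, let $\bphi$ be the orthonormalized cubic $B$-spline basis with equally spaced knots. For every $\eta>0$ there is a constant $c_\eta$ such that the following holds with probability at least $1-O(n^{-\eta})$. The infimum of $L_n$ over $\Omega$ is attained, and every global minimizer satisfies (\ref{eq:rate}) once its components are ordered by decreasing eigenvalue and the signs of the columns of $\widehat B$ are suitably chosen.}

\vskip.1in\noindent
Substituting the value of $M$ used by Paul and Peng (2009) gives the following.

\head{Corollary 1:} \textit{If the conditions of Theorem 1 hold with $M\asymp(n\om^2/\log n)^{1/9}$, then the bounds in (\ref{eq:rate}) are of order $\om^{1/9}(\log n/n)^{4/9}$.}

\vskip.1in\noindent
For bounded $\om$ this is their near-optimal rate. For growing $\om$, their Corollary 2 gives $\om^{10/9}(\log n/n)^{4/9}$, under growth restrictions stronger than (\ref{eq:M}).

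\section{Proof of Theorem 1}\label{sec:proof1}

We show that a bounded kernel far from $\oS_0$ cannot fit the data as well as $\Sigma_{*0}$ does. After a change of parameter, there are three steps.
\begin{itemize}
\item[(i)] Bound the expected root likelihood ratio at a single parameter.
\item[(ii)] Pass to a set of parameters by a net and Markov's inequality.
\item[(iii)] Minimize $L_n$ over a ball in the supremum norm, and check that the minimizer is an interior point.
\end{itemize}
Throughout, $n$ is sufficiently large. The letter $C$ denotes a constant, not always the same, which depends only on $r$, $\sigma$ and the constants in the conditions. Note that (\ref{eq:M}) says that $\sqrt M\epsilon_n\to0$.

\subsection{Parameter space and factorization}

Let $\V=\{F^T\bphi:F\in\mathbb{R}^{M\times r}\}$. This is a linear space of dimension $Mr$, whose elements are functions $f:[0,1]\to\mathbb{R}^r$. Write $\V(R)=\{f\in\V:\|f\|_\infty\le R\}$. For $f\in\V$, set
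\[
K_f(s,t)=f(s)^Tf(t),\qquad \Sigma_i(f)=(K_f(T_{ij},T_{ij'}))_{j,j'}+\sigma^2I_{m_i},
\]
and define $L_n(f)$ by using $\Sigma_i(f)$ in (\ref{eq:loss}). Then $L_n(B,\Lambda)=L_n(\Lambda^{1/2}B^T\bphi)$. The optimal parameter corresponds to $f_*=\Lambda_*^{1/2}B_*^T\bphi$. The following consequences of our conditions are proved in Appendix B.

\head{Lemma 1:} \textit{(a) $\|\Sigma_{*0}-\oS_0\|_F\le c_3\epsilon_n$. (b) With $\lambda_{*,r+1}=0$, we have $\lambda_{*1}\le2c_1$ and $\lambda_{*k}-\lambda_{*,k+1}\ge\gamma:=1/(2c_2)$ for $1\le k\le r$. (c) $\|f_*\|_\infty\le R_0$ for a constant $R_0$, and the diagonal entries of all the $\oS_i$ are almost surely at most $C$.}

\subsection{A bound for a fixed parameter}

Let $p_A$ be the density of $N(0,A)$. We need two Gaussian integrals, which are computed in Appendix C.

\head{Lemma 2:} \textit{Let $A$ and $A'$ be positive definite matrices of the same size.
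\begin{itemize}
\item[(a)] For any vector $u\ne0$, with $a=u^TAu$ and $b=u^TA'u$,
\[
\int\sqrt{p_Ap_{A'}}\le\left\{\frac{4ab}{(a+b)^2}\right\}^{1/4}\le1-\frac{(a-b)^2}{4(a+b)^2}.
\]
\item[(b)] If $x:=\|A^{-1/2}(A'-A)A^{-1/2}\|_F^2\le1/2$, then $\int p_{A'}^2/p_A\le e^x$.
\end{itemize}}

\noindent Define the root likelihood ratio
\[
Z(f)=\prod_{i=1}^n\left\{\frac{p_{\Sigma_i(f)}(Y_i)}{p_{\oS_i}(Y_i)}\right\}^{1/2}.
\]
Up to an additive term free of $f$, $\log Z(f)$ equals $-\frac n2L_n(f)$. By conditional independence,
\begin{equation}\label{eq:product}
\E[Z(f)\mid\mathbf{T}]=\prod_{i=1}^n\rho_i(f),\qquad
\rho_i(f):=\int\sqrt{p_{\Sigma_i(f)}\,p_{\oS_i}}\le1 .
\end{equation}

\head{Proposition 1:} \textit{For each fixed $R$ there is a constant $c_R>0$ such that}
\[
\E Z(f)\le\exp\bigl(-c_R\,n\,\|K_f-\oS_0\|_F^2\bigr)\qquad\mbox{\textit{for all} }f\in\V(R).
\]

\head{Proof:} Let $\Delta=K_f-\oS_0$. Apply Lemma 2(a) to $\Sigma_i(f)$ and $\oS_i$, with $u=(1,\pm1,0,\ldots,0)^T$. Then
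\[
a-b=\Delta(T_{i1},T_{i1})+\Delta(T_{i2},T_{i2})\pm2\Delta(T_{i1},T_{i2}),
\]
so $|a-b|\ge2|\Delta(T_{i1},T_{i2})|$ for one of the two signs. Both matrices are positive definite with bounded diagonal, by $f\in\V(R)$ and Lemma 1(c), so $a+b\le C_R$ for a constant $C_R$. Hence $\rho_i(f)\le1-\Delta(T_{i1},T_{i2})^2/C_R^2$, and {\bf B2} gives
\[
\E\rho_i(f)\le1-(c_g/C_R)^2\|\Delta\|_F^2 .
\]
The $\rho_i(f)$ are independent, so the result follows from (\ref{eq:product}) with $c_R=(c_g/C_R)^2$. \done

\subsection{Covering of the parameter space}

The model bias and the discretization error need only crude bounds. Each is an application of Markov's inequality (Appendix B).

\head{Lemma 3:} \textit{Given $\eta>0$, let $\ell_n=n^{1+2\kappa+\eta}$ and $c_4=c_3^2/\sigma^4$. There is an event $G$, with $\P(G^c)=O(n^{-\eta})$, on which $Z(f_*)\ge n^{-(c_4M+\eta)/2}$ and}
\[
|\log Z(f)-\log Z(f')|\le\ell_n\|K_f-K_{f'}\|_\infty\qquad\mbox{\textit{for all} }f,f'\in\V .
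\]

For $\U\subset\V$, let $\mathcal{E}(\U)$ be the event that $L_n(f)\le L_n(f_*)$ for some $f\in\U$. Its probability may be read as an outer probability.

\head{Proposition 2:} \textit{There is a constant $d_\eta$ such that, for every $R\ge1$, every nonrandom set $\U\subset\V(R)$ and every event $D$,}
\[
\P\bigl(\mathcal{E}(\U)\cap G\cap D\bigr)\le(nR)^{d_\eta M}\,\sup_{f\in\U}\E[Z(f)\mathbf{1}_D].
\]

\head{Proof:} Let $\delta=1/(2R\ell_n)$, and let $\U'$ be a maximal $\delta$-separated subset of $\U$ in the norm $\|\cdot\|_\infty$. The open balls of radius $\delta/2$ around its points are disjoint and lie in $\V(R+\delta/2)$. Comparing volumes, we see that $\U'$ has at most $(1+2R/\delta)^{Mr}\le(5R^2\ell_n)^{Mr}$ points.

Each $f\in\U$ is within $\delta$ of some $f'\in\U'$, and then $\|K_f-K_{f'}\|_\infty\le2R\delta=1/\ell_n$. If $L_n(f)\le L_n(f_*)$ and $G$ occurs, it follows that
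\[
Z(f')\ge e^{-1}Z(f)\ge e^{-1}Z(f_*)\ge e^{-1}n^{-(c_4M+\eta)/2}.
\]
Apply Markov's inequality to $Z(f')\mathbf{1}_D$ and sum over $f'\in\U'$. This gives the claim with the factor $e\,n^{(c_4M+\eta)/2}(5R^2\ell_n)^{Mr}$. For $n\ge5$ that factor is at most $(nR)^{d_\eta M}$, where $d_\eta=1+(c_4+\eta)/2+r(2+2\kappa+\eta)$. \done

\subsection{Location of the minimizer}\label{subsec:location}

To pass from kernels to eigenvalues and eigenvectors, we use a simple case of the bounds of Weyl and of Davis and Kahan (1970). A proof is included in Appendix C.

\head{Lemma 4:} \textit{Let $B^TB=I_r$ and $\lambda_1\ge\cdots\ge\lambda_r\ge0$, and suppose that the columns of $B$ and $B_*$ satisfy $B_k^TB_{*k}\ge0$ for all $k$. If $\omega:=\|B\Lambda B^T-B_*\Lambda_*B_*^T\|_F\le\gamma/2$, then $|\lambda_k-\lambda_{*k}|\le\omega$ and $|B_k-B_{*k}|\le3\omega/\gamma$ for $1\le k\le r$.}

\vskip.1in
Fix any $R\ge R_0+1$, define $\tau>0$ by $c_R\tau^2=2d_\eta+\eta$, and take
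\[
\U=\{f\in\V(R):\|K_f-\oS_0\|_F>\tau\epsilon_n\}.
\]
Use Propositions 1 and 2, with $D$ the whole sample space. For $n\ge R$ they give
\[
\P(\mathcal{E}(\U)\cap G)\le n^{2d_\eta M}\,n^{-c_R\tau^2M}\le n^{-\eta}.
\]
Thus $\P(\mathcal{E}(\U))=O(n^{-\eta})$. The rest of the argument is deterministic, and takes place outside $\mathcal{E}(\U)$.

Let $\widehat f=\widehat F^T\bphi$ be any minimizer of the continuous function $L_n$ on the compact set $\V(R)$. Since $f_*\in\V(R)$, we have $L_n(\widehat f)\le L_n(f_*)$, and so
\begin{equation}\label{eq:kernel}
\|K_{\widehat f}-\oS_0\|_F\le\tau\epsilon_n .
\end{equation}
Take a singular value decomposition $\widehat F=\widehat B\widehat\Lambda^{1/2}O$, with $O$ an $r\times r$ orthogonal matrix, $\widehat\lambda_1\ge\cdots\ge\widehat\lambda_r\ge0$, and signs such that $\widehat B_k^TB_{*k}\ge0$. Replacing $\widehat f$ by $O\widehat f$ changes neither its kernel nor its norm, so we may assume that $\widehat f=\widehat\Lambda^{1/2}\widehat B^T\bphi$. By the orthonormality of $\bphi$, (\ref{eq:kernel}) and Lemma 1(a),
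\[
\|\widehat B\widehat\Lambda\widehat B^T-B_*\Lambda_*B_*^T\|_F=\|K_{\widehat f}-\Sigma_{*0}\|_F\le(\tau+c_3)\epsilon_n .
\]
Lemma 4 and (\ref{eq:kernel}) now give all three bounds in (\ref{eq:rate}). By Lemma 1(b), the $\widehat\lambda_k$ are therefore distinct and positive, and $(\widehat B,\widehat\Lambda)\in\Omega$.

Finally, by {\bf S}, (\ref{eq:rate}), Lemma 1(b) and (\ref{eq:M}),
\[
\|\widehat f-f_*\|_\infty\le\sqrt{c_\phi M}\,\|\widehat B\widehat\Lambda^{1/2}-B_*\Lambda_*^{1/2}\|_F=O(\sqrt M\epsilon_n)=o(1).
\]
Hence $\|\widehat f\|_\infty<R$. The continuous map $(B,\Lambda)\mapsto\Lambda^{1/2}B^T\bphi$ thus sends a neighborhood of $(\widehat B,\widehat\Lambda)$ in $\Omega$ into $\V(R)$, where $\widehat f$ minimizes $L_n$. So $(\widehat B,\widehat\Lambda)$ is a local minimizer, and Theorem 1 is proved. \done

\section{Proof of Theorem 2}\label{sec:proof2}

It suffices to find a constant $R\ge R_0+1$ such that
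\begin{equation}\label{eq:large}
\P\bigl(\mathcal{E}(\V\setminus\V(R))\bigr)=O(n^{-\eta}).
\end{equation}
Indeed, outside this event $L_n$ has the same minimizers over $\V$ as over $\V(R)$. By Section \ref{subsec:location}, with probability $1-O(n^{-\eta})$ each of them has the kernel of a point of $\Omega$ which satisfies (\ref{eq:rate}) and has distinct eigenvalues. The minima over $\Omega$ and over $\V$ then coincide. Since such a kernel determines $(B,\Lambda)$ up to order and signs, the theorem follows.

The idea behind (\ref{eq:large}) is that a spline which is large at one point is large at about $n/M$ design points. Divide each of the $M-3$ knot intervals into seven equal \textit{cells}. Lagrange interpolation gives the following (Appendix A).

\head{Lemma 5:} \textit{There is an absolute constant $c_5>0$ such that every $f\in\V$ satisfies $|f|\ge c_5\|f\|_\infty$ throughout some cell.}

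\vskip.1in
Let $\nu=c_gn/(14M)$, so that $\nu/(M\log n)\to\infty$ by (\ref{eq:M}). Let $D$ be the event that every cell contains at least $\nu$ of the points $T_{11},\ldots,T_{n1}$. The number $N$ of these points in a given cell is binomial with mean $\mu\ge2\nu$, and so
\[
\P(N<\nu)\le e^\nu\,\E e^{-N}\le\exp\{\nu-(1-e^{-1})\mu\}\le e^{-\nu/4}.
\]
Therefore $\P(D^c)\le7Me^{-\nu/4}=O(n^{-\eta})$.

We use the standard device of peeling into shells $\U_j=\V(2^{j+1})\setminus\V(2^j)$. Let $f\in\U_j$. On $D$, Lemma 5 provides at least $\nu$ indices $i$ with $|f(T_{i1})|\ge c_52^j$. For these, apply Lemma 2(a) with $u=(1,0,\ldots,0)^T$. Then $a\ge c_5^24^j$ and $b\le C$, whence
\[
\rho_i(f)\le(4b/a)^{1/4}\le C2^{-j/2}\le2^{-j/4}
\]
for $j\ge j_0$, where $j_0\ge1$ is a constant. As $D$ depends only on $\mathbf{T}$, (\ref{eq:product}) yields $\E[Z(f)\mathbf{1}_D]\le2^{-j\nu/4}$. By Proposition 2,
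\[
\sum_{j\ge j_0}\P\bigl(\mathcal{E}(\U_j)\cap G\cap D\bigr)
\le\sum_{j\ge j_0}(2^{j+1}n)^{d_\eta M}2^{-j\nu/4}
\le\sum_{j\ge1}\bigl\{(4n)^{d_\eta M}2^{-\nu/4}\bigr\}^j .
\]
The last sum is $O(n^{-\eta})$, because $\nu/(M\log n)\to\infty$. This proves (\ref{eq:large}) with $R=\max\{2^{j_0},R_0+1\}$. \done

\section{Discussion}\label{sec:discussion}

The proof shows what each hypothesis is for. The kernel bound (\ref{eq:kernel}) comes from balancing the exponent $n\epsilon_n^2$ in Proposition 1 against the logarithm of the size of the net, which is of order $M\log n$. The eigenvalue gaps transfer this bound to $(B,\Lambda)$. Condition {\bf S} and the full strength of (\ref{eq:M}) enter Theorem 1 only to show that the minimizer is interior. Once {\bf C} is assumed, {\bf A2} is used only to ensure that the leading eigenfunctions are bounded.

The method has limits. The identity (\ref{eq:product}) depends on the data being Gaussian. That is an assumption of the theorem of Paul and Peng (2009), but they indicate that their argument can be adapted to suitable tail conditions, and He \textit{et al.} (2024) need only fourth moment conditions. We make no such claim for our proof. Using a single net also retains the factor $\log n$ of the original theorem. Lastly, the minimax lower bound of Paul and Peng (2009), and their results on dense designs and high-dimensional vectors, are separate statements which we have not revisited.

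\section*{Appendix A : Properties of cubic splines}

If $q$ is a polynomial of degree at most three and $J$ is an interval of length $|J|$, then expansion in Legendre polynomials and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:cubic}
\sup_Jq^2\le\frac{1+3+5+7}{|J|}\int_Jq^2=\frac{16}{|J|}\int_Jq^2 .
\end{equation}
For the spline basis and a unit vector $v$, the function $v^T\bphi$ has $L^2$ norm one. It is such a polynomial on each knot interval, and these intervals have length at least $1/M$. Hence $(v^T\bphi(t))^2\le16M$ for all $v$ and $t$, which is {\bf S} with $c_\phi=16$.

\head{Proof of Lemma 5:} Choose $t_0$ and a unit vector $v\in\mathbb{R}^r$ with $v^Tf(t_0)=\|f\|_\infty$. On a knot interval $J$ containing $t_0$, the function $q=v^Tf$ is a polynomial of degree at most three, and $|q|\le|f|$. Let $t_1,\ldots,t_4$ minimize $|q|$ over the first, third, fifth and seventh closed cells of $J$. These points are at least $|J|/7$ apart, so their Lagrange polynomials are bounded in absolute value by $7^3$ on $J$. Thus $\|f\|_\infty=q(t_0)\le4\cdot7^3\max_{1\le l\le4}|q(t_l)|$. The cell attaining this maximum has the required property, with $c_5=1/(4\cdot7^3)$. \done

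\section*{Appendix B : Proofs of Lemmas 1 and 3}

We use \textit{Weyl's inequality}, a consequence of the min-max principle: the $k$-th largest eigenvalues of two compact positive semidefinite operators $A$ and $A'$ differ by at most $\|A-A'\|\le\|A-A'\|_F$.

\head{Proof of Lemma 1:} Apply {\bf C} to the $(1,2)$ entry of $\oS_1-\Sigma_{*1}$. Since $(T_{11},T_{12})$ has a positive density,
\begin{equation}\label{eq:ae}
|\Sigma_{*0}(s,t)-\oS_0(s,t)|\le c_3\epsilon_n\qquad\mbox{for almost all }(s,t).
\end{equation}
This gives (a). Part (b) follows from (a), {\bf A1} and Weyl's inequality.

For (c), let $\bpsi=(\overline\psi_1,\ldots,\overline\psi_r)^T$ and $\overline\Lambda=\mathrm{diag}(\overline\lambda_1,\ldots,\overline\lambda_r)$. By {\bf A2}, each of these $\overline\psi_k$ is uniformly within $C_0$ of its cubic Taylor polynomial. That polynomial has $L^2$ norm at most $1+C_0$, so (\ref{eq:cubic}) shows that $\|\bpsi\|_\infty\le C$. Consider the $r\times r$ matrix $Q=\int\bpsi(s)f_*(s)^T\,ds$. By (\ref{eq:ae}), for almost all $t$,
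\begin{align*}
Qf_*(t)&=\int\bpsi(s)\Sigma_{*0}(s,t)\,ds=\overline\Lambda\,\bpsi(t)+O(\epsilon_n),\\
QQ^T&=\iint\bpsi(s)\Sigma_{*0}(s,s')\bpsi(s')^T\,ds\,ds'=\overline\Lambda+O(\epsilon_n),
\end{align*}
where every entry of the remainders is at most $c_3\epsilon_n$ in absolute value. Since $\overline\lambda_r\ge1/c_2$, the second line gives $\|Q^{-1}\|\le C$. The first line then gives $|f_*(t)|\le R_0$ for a constant $R_0$, almost everywhere and hence, by continuity, everywhere. By {\bf C}, the diagonal entries of $\oS_i$ are at most $R_0^2+\sigma^2+c_3\epsilon_n$. \done

\head{Proof of Lemma 3:} Since $\Sigma_{*i}\ge\sigma^2I$, condition {\bf C} allows us to apply Lemma 2(b) with $A=\Sigma_{*i}$, $A'=\oS_i$ and $x\le c_4\epsilon_n^2$. Thus
\[
\E[Z(f_*)^{-2}\mid\mathbf{T}]=\prod_{i=1}^n\int p_{\oS_i}^2/p_{\Sigma_{*i}}\le e^{c_4n\epsilon_n^2}=n^{c_4M}.
\]
By Markov's inequality, the lower bound on $Z(f_*)$ fails with probability at most $n^{-\eta}$.

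On the convex set of symmetric $m\times m$ matrices $A\ge\sigma^2I$, the derivative of $y^TA^{-1}y+\log\det A$ in a direction $E$ is $-y^TA^{-1}EA^{-1}y+\tr(A^{-1}E)$. Its absolute value is at most $(\sigma^{-4}|y|^2+\sigma^{-2}m)\|E\|$. Also, $\|\Sigma_i(f)-\Sigma_i(f')\|\le\om\|K_f-K_{f'}\|_\infty$. Hence, for all $f,f'\in\V$,
\[
|\log Z(f)-\log Z(f')|\le H\|K_f-K_{f'}\|_\infty,\qquad
H:=\frac{\om}4\sum_{i=1}^n\bigl(\sigma^{-4}|Y_i|^2+\sigma^{-2}\om\bigr).
\]
By Lemma 1(c), $\E|Y_i|^2\le C\om$, so $\E H=O(n^{1+2\kappa})$. Markov's inequality gives $\P(H>\ell_n)=O(n^{-\eta})$. \done

\section*{Appendix C : Gaussian integrals and eigenvector perturbation}

{\bf Proof of Lemma 2:} Let $v_1,\ldots,v_m$ be the eigenvalues of $A^{-1/2}A'A^{-1/2}$. Both integrals are unchanged when the same invertible linear map is applied to the two distributions. We may therefore compute them for the covariances $I$ and $\mathrm{diag}(v_j)$, one coordinate at a time. With $h(v)=4v/(1+v)^2$, this gives
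\[
\int\sqrt{p_Ap_{A'}}=\prod_jh(v_j)^{1/4},\qquad
\int p_{A'}^2/p_A=\prod_j\{1-(v_j-1)^2\}^{-1/2},
\]
the second formula being valid when all $v_j<2$.

The function $h$ is at most one, increases on $(0,1]$ and decreases on $[1,\infty)$. The Rayleigh quotient $b/a$ lies between $\min_jv_j$ and $\max_jv_j$. Hence
\[
\prod_jh(v_j)\le\min_jh(v_j)\le h(b/a)=\frac{4ab}{(a+b)^2}=1-\frac{(a-b)^2}{(a+b)^2},
\]
and (a) follows because $(1-y)^{1/4}\le1-y/4$ on $[0,1]$. For (b), note that $x=\sum_j(v_j-1)^2$, and that $(1-y)^{-1/2}\le e^y$ on $[0,1/2]$. \done

\head{Proof of Lemma 4:} Put $W=B\Lambda B^T$ and $W_*=B_*\Lambda_*B_*^T$. Weyl's inequality gives $|\lambda_k-\lambda_{*k}|\le\omega$. By Lemma 1(b), $\lambda_k$ is then at least $\gamma/2$ away from every eigenvalue of $W_*$ other than the simple eigenvalue $\lambda_{*k}$. Let $\theta=B_k^TB_{*k}\in[0,1]$. Expanding $B_k$ in an orthonormal eigenbasis of $W_*$, we obtain
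\[
\omega^2\ge|(W-W_*)B_k|^2=|(\lambda_kI-W_*)B_k|^2\ge\frac{\gamma^2}4(1-\theta^2)\ge\frac{\gamma^2}4(1-\theta)=\frac{\gamma^2}8|B_k-B_{*k}|^2 .
\]
Since $\sqrt8<3$, the lemma follows. \done

\section*{References}

\begin{enumerate}
\item Barron, A. R. and Cover, T. M. (1991) : Minimum complexity density estimation. \textit{IEEE Transactions on Information Theory} {\bf 37}, 1034--1054.

\item Birg\'e, L. and Massart, P. (1998) : Minimum contrast estimators on sieves: exponential bounds and rates of convergence. \textit{Bernoulli} {\bf 4}, 329--375.

\item Burer, S. and Monteiro, R. D. C. (2003) : A nonlinear programming algorithm for solving semidefinite programs via low-rank factorization. \textit{Mathematical Programming} {\bf 95}, 329--357.

\item Davis, C. and Kahan, W. M. (1970) : The rotation of eigenvectors by a perturbation. III. \textit{SIAM Journal on Numerical Analysis} {\bf 7}, 1--46.

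\item Hall, P., M\"uller, H.-G. and Wang, J.-L. (2006) : Properties of principal component methods for functional and longitudinal data analysis. \textit{Annals of Statistics} {\bf 34}, 1493--1517.

\item He, S., Huang, J. Z. and He, K. (2024) : Penalized spline estimation of principal components for sparse functional data: rates of convergence. \textit{Bernoulli} {\bf 30}, 2795--2820. arXiv:2402.05438.

\item Ibragimov, I. A. and Has'minskii, R. Z. (1981) : \textit{Statistical Estimation: Asymptotic Theory}. Springer.

\item James, G. M., Hastie, T. J. and Sugar, C. A. (2000) : Principal component models for sparse functional data. \textit{Biometrika} {\bf 87}, 587--602.

\item Le Cam, L. (1973) : Convergence of estimates under dimensionality restrictions. \textit{Annals of Statistics} {\bf 1}, 38--53.

\item Mbaka, U., Cao, J. and Carey, M. (2026) : Estimation of functional principal components from sparse functional data. arXiv:2603.18833.

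\item Paul, D. and Peng, J. (2009) : Consistency of restricted maximum likelihood estimators of principal components. \textit{Annals of Statistics} {\bf 37}, 1229--1271. arXiv:0805.0465.

\item Peng, J. and Paul, D. (2009) : A geometric approach to maximum likelihood estimation of the functional principal components from sparse longitudinal data. \textit{Journal of Computational and Graphical Statistics} {\bf 18}, 995--1015. arXiv:0710.5343.

\item Wong, W. H. and Shen, X. (1995) : Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. \textit{Annals of Statistics} {\bf 23}, 339--362.

\item Yan, S. and Yao, F. (2026) : Functional principal component analysis: minimax optimality from sparse to dense designs and beyond. arXiv:2611.24228.

\item Yao, F., M\"uller, H.-G. and Wang, J.-L. (2005) : Functional data analysis for sparse longitudinal data. \textit{Journal of the American Statistical Association} {\bf 100}, 577--590.
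\end{enumerate}

\end{document}
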